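\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{times,amsmath,amssymb,amsthm,cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Error-Correcting Regenerating Codes of Every Rate\\ with Polynomial-Time Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers a distributed storage system in which an omniscient adversary controls $t$ of the $n$ nodes and may lie differently each time they are contacted. At the minimum storage point, the known codes of rate above $1/2$ that attain the resilience capacity either have exponentially large nodes or lack an efficient error decoder. The paper gives explicit codes that attain this capacity exactly and for which construction, encoding, repair and data reconstruction take deterministic polynomial time in $n$. This holds for every rate $R$ and every fraction $\tau$ of adversarial nodes with $R+2\tau<1$. The main tool is a general transfer theorem: if a parity-check matrix $H_0$ can be decoded efficiently, then so can $H_0+\xi H_1$, to the same radius, for every matrix $H_1$ and every field element $\xi$ of sufficiently large polynomial degree. The same theorem yields efficiently decodable locally repairable codes with local regeneration. It also yields minimum storage regenerating codes that are list decodable in polynomial time to within one error of the generalized Singleton bound.
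\end{abstract}

\section{Introduction}
\label{sec:intro}

A distributed storage system (DSS) spreads a file over $n$ nodes so that a data collector can recover it from any $k$ of them, and so that a lost node can be rebuilt from $d$ helper nodes. Dimakis et al.~\cite{dimakis} determined how little the helpers need to transmit. The codes that combine minimum storage with minimum repair traffic are the \emph{minimum storage regenerating} (MSR) codes. \emph{Locally repairable codes} (LRCs) keep the number of helpers small instead, and the two ideas can be combined~\cite{RKSV,KPLK}.

Repair makes a DSS vulnerable to errors, since a false message from one helper can corrupt the rebuilt node. Pawar et al.~\cite{pawar} bounded the amount of data that can be stored when an omniscient adversary controls $t$ nodes. At the MSR point their bound is the content of $k-2t$ nodes. Silberstein, Rawat and Vishwanath~\cite{SRV} attained it with an outer Gabidulin code and an efficient decoder, provided that the errors are \emph{static}, i.e., that the adversary alters each of its nodes only once. Their first open problem asks for explicit high-rate codes that attain the bound under \emph{dynamic} errors, where every answer of an adversarial node is arbitrary.

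Write $K=k-2t$ and $s=d-k+1$. Rashmi et al.~\cite{RSRK} showed that product-matrix codes attain the bound under dynamic errors when $d-2t\ge 2K-2$, and efficient decoders for these codes are given in~\cite{Han}. This condition limits the rate to about $1/2$. Ye and Barg~\cite{YB} removed the restriction and thereby answered the question of~\cite{SRV} as posed. However, each of their nodes holds $s^n$ symbols, so even one repair takes time exponential in $n$.

High-rate MSR codes with only $s^{\lceil n/s\rceil}$ symbols per node, which is polynomial when $s=\Omega(n)$, were found by Sasidharan et al.~\cite{SAK} and, for every number of helpers, by Rawat et al.~\cite{RKV}. Li et al.~\cite{LWHY} gave explicit codes of this size over fields that are small for fixed $s$. These codes were designed for erasures. They have the distance needed to correct $t$ errors, but to our knowledge no way of finding the erroneous nodes among $k$ was known that is substantially faster than trying the $\binom kt$ possibilities. Thus no polynomial-time scheme was known to attain the bound of~\cite{pawar} at high rate when $t$ grows with $n$.

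In this paper we obtain such a scheme. For all $n,k,d,t$ we give a linear code with $\alpha=s^{\lceil n/s\rceil}$ symbols per node that meets the bound with equality under dynamic errors. All of its operations take deterministic time polynomial in $n$ and $\alpha$ (Theorem~\ref{thm:main}). This is polynomial in $n$ for every fixed rate $R$ and fraction $\tau$ of adversarial nodes with $R+2\tau<1$, whereas no code exists for $R+2\tau>1$. We then treat LRCs with local regeneration (Theorem~\ref{thm:lrc}). Finally, we go beyond half the minimum distance. For each fixed $L$ we obtain MSR codes for which both data collection and repair can be list decoded, with list size $L$, at the fraction $L/(L+1)$ of the available redundancy (Theorem~\ref{thm:list}). Optimal repair is therefore compatible with efficient list decoding up to capacity.

The code that we use is essentially that of~\cite{RKV}. What is new is the decoder, which rests on a general principle (Theorem~\ref{thm:transfer}). The parity-check matrix has the form $H_0+\xi H_1$, where $H_0$ describes independent Reed--Solomon layers and $H_1$ couples them. We take $\xi$ to be a root of an irreducible polynomial of large degree $f$, so that repair can divide by $\xi$. The decoder multiplies the syndrome by a suitable scalar and then \emph{changes the modulus} from this irreducible polynomial to $x^f$. We show that the change does not affect which sets of nodes explain the syndrome. Modulo $x^f$ the coupling has no cycles, and the layers can be decoded one after another.

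The scaling step is a polynomial analogue of the use of Dirichlet's theorem in rectification arguments~\cite{BLR}. Solving a linear system one digit at a time is classical~\cite{Dixon}. The list-decoding results also use the methods of~\cite{GW,GK,CZ} for folded Reed--Solomon codes.

Our results concern the order of complexity and are not meant as a practical design. A field symbol has polynomially many bits, and the degree of the polynomial running time grows with $n/s$. Some growth is unavoidable, because linear exact-repair MSR codes with $s\ge2$ need $\exp(\Omega(K/s))$ symbols per node~\cite{AG}.

Section~\ref{sec:prelim} fixes the model and notation. Section~\ref{sec:transfer} proves the transfer theorem. Section~\ref{sec:dynamic} presents the coding schemes for dynamic errors, and Section~\ref{sec:list} deals with list decoding. Open problems are collected in Section~\ref{sec:conclusion}.

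\section{Preliminaries}
\label{sec:prelim}

\subsection{System model}

A file of $\cM$ symbols over a finite field $\F$ is stored on $n$ nodes, each holding $\alpha$ symbols. A data collector reads an arbitrary set of $k$ nodes. A failed node is rebuilt from an arbitrary set of $d$ other nodes, $k\le d\le n-1$, each of which sends $\beta$ symbols. All repairs in this paper are exact, i.e., they restore the original content of the node.

\subsection{Vector codes}

A vector code is the kernel of a parity-check matrix $P$ whose columns are divided into blocks, one per node. For a set $T$ of nodes, $P_T$ is the submatrix formed by their blocks. The support $\supp(e)$ of a vector $e$ is its set of nonzero blocks, and distances are counted in blocks. A code with $n$ blocks of equal size is an $(n,K)$ \emph{MDS} code if $P_T$ is square and invertible whenever $|T|=n-K$.

Suppose that the nodes in a set $E$ are erased and that at most $t$ others are in error. We call a vector $e$ \emph{admissible} if
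\[
|\supp(e)\setminus E|\le t .
\]
Let $y$ be the received word, with zeros in the erased blocks. Decoding $y$ is equivalent to finding the admissible solutions of $Pe=\sigma$, where $\sigma=Py$; the corresponding codewords are $y-e$. Conversely, a decoder for received words can be applied to a syndrome $\sigma$ by first finding any $y$ with $Py=\sigma$.

\subsection{Adversarial error model}

The adversary knows the code and the file, has unlimited computing power, and controls $t<k/2$ nodes. Whenever one of these nodes is contacted, it may send anything. There is no limit on the number of repairs. Pawar et al.~\cite{pawar} proved that the size of a file that can be stored reliably under these conditions satisfies
\begin{equation}
\label{eq:pawar}
\cM\le\sum_{i=2t+1}^{k}\min\{(d-i+1)\beta,\alpha\}.
\end{equation}
In particular $\cM\le(k-2t)\alpha$, and equality requires $\beta\ge\alpha/(d-k+1)$. The \emph{MSR point} is the case of equality in both. Throughout we write
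\begin{equation}
\label{eq:params}
K=k-2t,\qquad s=d-k+1,\qquad D=K+s-1=d-2t .
\end{equation}

\section{Decoding by a Change of Modulus}
\label{sec:transfer}

This section does not refer to repair. We first show that a decoder for $P$ extends to several copies of $P$ that are coupled without cycles. We then reduce an arbitrary coupling to this case.

\subsection{Triangular systems}

Let $P$ be a matrix over $\F_q$. A \emph{triangular system over $P$} of length $A$ is a system
\begin{equation}
\label{eq:tri}
Pe^{(i)}=\sigma^{(i)}+\phi_i\big(e^{(1)},\dots,e^{(i-1)}\big),\qquad i=1,\dots,A,
\end{equation}
where the $\phi_i$ are given $\F_q$-linear maps and $\phi_1=0$. The $j$th block of a solution consists of the $j$th blocks of all the $e^{(i)}$. Thus its support is the union of their supports.

\begin{definition}
\label{def:dec}
The matrix $P$ is \emph{$(E,t,L)$-decodable} if the following hold.
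\begin{enumerate}
\item[(D1)] The columns of $P_T$ are independent whenever $|T\setminus E|\le t$.
\item[(D2)] Every triangular system over $P$ has at most $L$ admissible solutions.
\item[(D3)] A polynomial-time algorithm lists the admissible solutions of $Pe=\sigma$ for any given $\sigma$.
\end{enumerate}
\end{definition}

\begin{remark}
\label{rem:unique}
If $\ker P$ has minimum distance greater than $2t+|E|$, then (D1) holds, and (D2) holds with $L=1$. Indeed, suppose that two admissible solutions of~\eqref{eq:tri} first differ at index $i$. Their difference at that index is a nonzero word of $\ker P$ of weight at most $2t+|E|$, which is impossible. So for $L=1$ the definition asks only for an ordinary decoder of errors and erasures.
\end{remark}

\begin{lemma}
\label{lem:tri}
If $P$ is $(E,t,L)$-decodable, then the admissible solutions of a triangular system over $P$ can be listed in polynomial time, using at most $AL$ calls to the algorithm in (D3).
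\end{lemma}

\begin{proof}
We maintain the list of admissible solutions of the first $i$ equations. By (D2) it has at most $L$ members. For each member, compute the right-hand side of equation $i+1$, apply the algorithm, and keep the extensions that are admissible. No solution is missed, because every prefix and every component of an admissible solution is admissible.
\end{proof}

\subsection{The transfer theorem}

Let $H_0$ and $H_1$ be matrices of the same size over $\F_q$, with $h\ge1$ rows, and put $H(x)=H_0+xH_1$. Let
\begin{equation}
\label{eq:field}
\F=\F_q(\xi),\qquad f=[\F:\F_q]>h^2 .
\end{equation}
Every element of $\F$ is a polynomial in $\xi$ of degree less than $f$, in exactly one way.

\begin{lemma}
\label{lem:modulus}
Given $\sigma\in\F^h$, one can compute in polynomial time a vector $p(x)\in\F_q[x]^h$ with the following property. Let $T$ be any set of nodes such that the columns of $(H_0)_T$ are independent. Then the columns of $H(\xi)_T$ are independent over $\F$, and the following are equivalent:
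\begin{enumerate}
\item[(i)] $H(\xi)_T\,e=\sigma$ has a solution over $\F$;
\item[(ii)] $H(x)_T\,e\equiv p(x)\pmod{x^f}$ has a solution over $\F_q[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We look for $\lambda\in\F$ such that the coefficients of $\xi^{f-h},\dots,\xi^{f-1}$ vanish in each of the $h$ entries of $\lambda\sigma$. These are $h^2$ homogeneous $\F_q$-linear conditions on the $f>h^2$ coordinates of $\lambda$, so Gaussian elimination finds a solution $\lambda\ne0$. Define $p(x)$ by
\[
p(\xi)=\lambda\sigma,\qquad \deg p\le f-h-1 .
\]
Note that $p$ does not depend on $T$.

Let $c\le h$ be the number of columns of $H(x)_T$. Some $c\times c$ minor $\Delta(x)$ of this matrix has $\Delta(0)\ne0$. Since $\deg\Delta\le h<f$, we also have $\Delta(\xi)\neq0$. This proves the independence.

Now consider the minors of order $c+1$ of the augmented matrix $[\,H(x)_T\mid p(x)\,]$. Each has degree at most $c+(f-h-1)<f$. Hence, for each such minor, vanishing at $\xi$, vanishing modulo $x^f$, and being the zero polynomial are the same condition. (If $c=h$ there are no such minors, and the condition is vacuous.)

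Because $\lambda\ne0$ and $H(\xi)_T$ has independent columns, (i) holds if and only if all these minors vanish at $\xi$. If (ii) holds, then modulo $x^f$ the last column is a combination of the others, so all the minors vanish modulo $x^f$. This gives (i).

Conversely, if (i) holds, then all the minors are zero polynomials, so $H(x)_Te=p(x)$ has a solution over $\F_q(x)$. By Cramer's rule its entries have denominator $\Delta(x)$. As $\Delta(0)\ne0$, this denominator is invertible modulo $x^f$, and (ii) follows.
\end{proof}

\begin{theorem}[Transfer]
\label{thm:transfer}
Let $H_0$ be block diagonal with $a\ge1$ copies of $P$, where node $j$ owns the $j$th block of every copy. Let $H_1$ be arbitrary, and let $\xi$ satisfy~\eqref{eq:field}.
\begin{enumerate}
\item[(a)] If $P_T$ has independent columns, then so does $H(\xi)_T$.
\item[(b)] If $P$ is $(E,t,L)$-decodable, then for every $\sigma\in\F^h$ the system $H(\xi)e=\sigma$ has at most $L$ admissible solutions, and they can be listed in polynomial time.
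\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is contained in Lemma~\ref{lem:modulus}. For part (b), compute $p(x)=\sum_ip_ix^i$ as in that lemma. Write $\tilde e=\sum_{i<f}e_ix^i$ with $e_i$ over $\F_q$. The congruence $H(x)\tilde e\equiv p(x)\pmod{x^f}$ reads
\[
H_0e_0=p_0,\qquad H_0e_i=p_i-H_1e_{i-1}\quad(1\le i<f).
\]
After splitting each equation into its $a$ copies of $P$, this is a triangular system over $P$ of length $af$. By Lemma~\ref{lem:tri} we can list its admissible solutions $\tilde e$, of which there are at most $L$.

For each of them put $T=\supp(\tilde e)$. By (D1) and Lemma~\ref{lem:modulus}, the system $H(\xi)e=\sigma$ has exactly one solution supported in $T$. We find it by Gaussian elimination and output it. It is admissible.

It remains to see that every admissible solution $e'$ is output. Let $T'=\supp(e')$. By (D1) and Lemma~\ref{lem:modulus}, the congruence has a solution $\tilde e$ with $T=\supp(\tilde e)\subseteq T'$. This $\tilde e$ is admissible, so it is on our list. The vector that we output for it and $e'$ are both solutions supported in $T'$. They are equal, because $H(\xi)_{T'}$ has independent columns.
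\end{proof}

\begin{remark}
The vector $\tilde e$ need not be related to the values of the true error. The congruence is used only to find the erroneous nodes, after which they are treated as erasures.
\end{remark}

\section{Coding Schemes for Dynamic Errors}
\label{sec:dynamic}

We now apply Theorem~\ref{thm:transfer}, first to MSR codes and then to LRCs whose local codes are MSR codes.

\subsection{Error resilience in MSR codes}

\subsubsection{Construction of Error-Correcting MSR Codes}

The following construction is that of~\cite{RKV}, written for an arbitrary base code and with a specific coupling constant.

\textbf{Construction I.}
Let $n,K,s$ be positive integers with $K+s\le n$. Put $D=K+s-1$, $N=n+s-1$ and $m=\lceil n/s\rceil$. Let $\cB$ be an $(N,D)$ MDS code over $\F_q$ with blocks of $w$ symbols, called the \emph{base code}. Write its parity-check matrix as
\[
[\,P\mid M_1\ \cdots\ M_{s-1}\,],\qquad P=[\,P_1\ \cdots\ P_n\,].
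\]
It has $(n-K)w$ rows. Let $\alpha=ws^m$ and $h=(n-K)\alpha$, and choose $\F=\F_q(\xi)$ as in~\eqref{eq:field}.

Label the nodes by distinct pairs $(g,a)\in\{1,\dots,m\}\times\Z_s$. The elements $z\in\Z_s^m$ are called \emph{layers}. Node $j$ stores one vector $c_j(z)\in\F^w$ for each layer $z$. If a pair $(g,a)$ is not the label of a node, we set $c_{(g,a)}(z)=0$. With $\mathbf 1_g$ the $g$th unit vector of $\Z_s^m$, define the \emph{virtual symbols}
\begin{equation}
\label{eq:virtual}
u_b(z)=\xi\sum_{g=1}^{m}c_{(g,z_g)}(z+b\mathbf 1_g),\qquad b=1,\dots,s-1 .
\end{equation}
These are not stored. The code $\cC$ is defined by the equations
\begin{equation}
\label{eq:check}
\sum_{j=1}^nP_jc_j(z)+\sum_{b=1}^{s-1}M_bu_b(z)=0\qquad\text{for all }z\in\Z_s^m .
\end{equation}

In words, each layer together with its virtual symbols is a word of the base code, with scalars extended to $\F$. The parity-check matrix of $\cC$ is $H_0+\xi H_1$, where $H_0$ consists of $s^m$ copies of $P$ and $H_1$ has entries in $\F_q$.

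\begin{lemma}
\label{lem:msr}
The code $\cC$ is an $(n,K)$ MDS code. Moreover, the content of node $(g,a)$ can be computed in polynomial time from the base codewords of the $s^{m-1}$ layers with $z_g=a$.
\end{lemma}

\begin{proof}
Since $\cB$ is MDS, $P_T$ is invertible for every set $T$ of $n-K$ nodes. By Theorem~\ref{thm:transfer}(a), so is $H(\xi)_T$.

The base codewords of the layers with $z_g=a$ contain $c_j(z)$ and $u_b(z)$ for all $j$, all $b$ and all these $z$. In particular they contain $c_{(g,a)}(z)$. Every other layer has the form $z+b\mathbf 1_g$ with $z_g=a$ and $b\ne0$, and~\eqref{eq:virtual} gives
\[
c_{(g,a)}(z+b\mathbf 1_g)=\xi^{-1}u_b(z)-\sum_{g'\ne g}c_{(g',z_{g'})}(z+b\mathbf 1_{g'}).
\]
For $g'\neq g$ the layer $z+b\mathbf 1_{g'}$ has $g$th coordinate $a$, so the right-hand side is known.
\end{proof}

Accordingly, when node $(g,a)$ fails, helper $j$ sends its stored symbols $c_j(z)$ with $z_g=a$. It reads and transmits $\beta=\alpha/s$ symbols, and its message does not depend on the other helpers.

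\begin{theorem}
\label{thm:main}
Let $2t<k\le d\le n-1$, $s=d-k+1$ and $\alpha=s^{\lceil n/s\rceil}$. There is an explicit linear code, over a field whose elements have $O(n^2\alpha^2\log n)$ bits, with
\[
\cM=(k-2t)\alpha,\qquad \beta=\frac{\alpha}{d-k+1},
\]
that has the following properties.
\begin{enumerate}
\item Any node is rebuilt exactly from the messages of any $d$ helpers, at most $t$ of which are false.
\item The file is recovered from any $k$ nodes, at most $t$ of which are false.
\item Construction, encoding, repair and data reconstruction take deterministic time polynomial in $n$ and $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $K$ and $D$ from~\eqref{eq:params}, and a prime $q$ with $N\le q\le2N$. Apply Construction~I with $w=1$, with a Reed--Solomon code as $\cB$, and with $f=h^2+1$. Shoup's algorithm~\cite{Shoup} finds an irreducible polynomial of degree $f$ over $\F_q$ in deterministic time polynomial in $q$ and $f$. By Lemma~\ref{lem:msr} the code has dimension $K\alpha$, and encoding amounts to solving a linear system.

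\emph{Repair.} In each layer with $z_g=a$, the new node receives $d=D+2t$ coordinates of a Reed--Solomon codeword of dimension $D$. At most $t$ of them are false. It decodes these codewords and applies Lemma~\ref{lem:msr}.

\emph{Data reconstruction.} Let $E$ be the set of the $n-k$ nodes that are not read. The code $\ker P$ is $\cB$ shortened in its last $s-1$ coordinates. Its minimum distance is
\[
n-K+1=2t+|E|+1,
\]
and it is decoded by the Reed--Solomon decoder with zeros supplied in those coordinates. By Remark~\ref{rem:unique}, $P$ is $(E,t,1)$-decodable. Theorem~\ref{thm:transfer}(b) therefore finds the error, and hence the file, in polynomial time.
\end{proof}

\begin{example}
Let $n=12$, $k=9$, $d=11$ and $t=1$. Then $K=7$, $s=3$ and $D=9$. Product-matrix codes do not apply, since $D<2K-2$. Construction~I has $81$ layers and uses a $(14,9)$ Reed--Solomon code over $\F_{17}$.

A new node sees $11$ coordinates in each of $27$ layers and corrects one error in each. A data collector sees only $9$ coordinates of each layer. So no single layer reveals an error, and the virtual symbols that would supply the missing redundancy depend on other layers, which are not yet decoded.

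After the change of modulus, the virtual symbols are multiples of $x$ and have constant term zero. For the constant terms, $11$ coordinates of each layer are thus available, which suffices for one error. The decoded constant terms determine the coefficient of $x$ in every virtual symbol, and the process continues. One could not simply build the code modulo $x^f$, because the repair formula divides by the coupling constant.
\end{example}

\subsubsection{Optimality of Construction I}

By property~1 of Theorem~\ref{thm:main}, an honest node never stores a false value. The code therefore tolerates $t$ dynamic errors over any number of repairs. Its parameters give equality in~\eqref{eq:pawar}, with the smallest $\beta$ that this bound allows for the given $\cM$.

\begin{corollary}
\label{cor:rate}
Fix $R>0$ and $\tau\ge0$ with $R+2\tau<1$. For all large $n$, let $t=\lfloor\tau n\rfloor$, $k=\lfloor Rn\rfloor+2t$ and $d=n-1$. Then the bound~\eqref{eq:pawar} is attained at the MSR point, under dynamic errors, by codes whose node size in bits and whose running times are polynomial in $n$.
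\end{corollary}

\begin{proof}
Here $s=n-k\ge(1-R-2\tau)n$, so $\alpha\le n^{\lceil1/(1-R-2\tau)\rceil}$.
\end{proof}

\begin{remark}
The code depends only on $n$, $K$ and $s$. The same stored data therefore corrects any number $t'$ of errors from $K+2t'$ nodes or from $D+2t'$ helpers, whenever that many are available. It is thus universally resilient in the sense of~\cite{RSRK}. The adversary may also move between nodes, provided that at most $t'$ of the answers in each operation are false.
\end{remark}

\subsection{Error resilience in LRCs with local regeneration}

Theorem~\ref{thm:transfer} does not require $P$ to be MDS. Recall that in an $(r,\delta,\alpha)$ LRC every node lies in a group of at most $r+\delta-1$ nodes on which the code has distance at least $\delta$. If such a code stores $\kappa\alpha$ symbols and $r\mid\kappa$, then its distance is at most~\cite{RKSV,KPLK}
\begin{equation}
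\label{eq:lrc}
d^*=n-\kappa+1-(\kappa/r-1)(\delta-1).
\end{equation}

\textbf{Construction II.}
Let $\nu=r+\delta-1$ divide $n$, let $r\mid\kappa$ with $r\le\kappa\le rn/\nu$, and let $1\le s\le\delta-1$. Let $q$ be the least prime congruent to $1$ modulo $2n$. By Linnik's theorem, $q=n^{O(1)}$.

We start from the Tamo--Barg code~\cite{TB}. It consists of the evaluations of the polynomials
\[
\sum_{i<r}\ \sum_{j<\kappa/r}a_{ij}X^{i+\nu j}
\]
on $n/\nu$ cosets of the subgroup of order $\nu$ in $\F_q^*$. These cosets are the groups. The code is a subcode of a Reed--Solomon code of distance $d^*$, and its restriction to each group is a $(\nu,r)$ Reed--Solomon code. Choose a parity-check matrix $P$ with $n-\kappa$ rows that includes the $\delta-1$ Reed--Solomon checks of every group.

Let $\alpha=s^{\lceil\nu/s\rceil}$ and take $\alpha$ copies of $P$. In each group, extend the local checks by $s-1$ columns belonging to further evaluation points. This gives a $(\nu+s-1,r+s-1)$ generalized Reed--Solomon base code. Replace the $\alpha$ copies of the local checks of that group by the equations~\eqref{eq:check}, with $\nu$ and $r$ in place of $n$ and $K$. Leave the other checks unchanged. Use one element $\xi$ of degree $((n-\kappa)\alpha)^2+1$ throughout.

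\begin{theorem}
\label{thm:lrc}
Construction~II gives an $(r,\delta,\alpha)$ LRC that stores $\kappa\alpha$ symbols and has the optimal distance $d^*$. The file is recovered from any $n-d^*+1+2t$ nodes, at most $t$ of which are false. Any node is rebuilt from any $r+s-1+2t'$ other nodes of its group, at most $t'$ of which are false, with $\alpha/s$ symbols from each. All operations take deterministic time polynomial in $n$ and $\alpha$.
\end{theorem}

\begin{proof}
The parity-check matrix is $H_0+\xi H_1$, where $H_0$ consists of $\alpha$ copies of $P$. Apply Theorem~\ref{thm:transfer}(a) to a set of $n-\kappa$ independent columns of $P$, and to every set of $d^*-1$ columns. This shows that the dimension is $\kappa\alpha$ and that the distance is at least $d^*$.

The restriction to each group lies in a code of Construction~I. This gives local distance at least $\delta$, and local repair as in Theorem~\ref{thm:main}. By~\eqref{eq:lrc} the distance is exactly $d^*$.

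For data reconstruction we have $2t+|E|=d^*-1$. The decoder of the ambient Reed--Solomon code, followed by a membership test, shows that $P$ is $(E,t,1)$-decodable. Now apply Theorem~\ref{thm:transfer}(b).
\end{proof}

\section{Errors Beyond Half the Minimum Distance}
\label{sec:list}

Fix an integer $L\ge1$. We use Construction~I with a folded Reed--Solomon code~\cite{GR} as the base code. Let $w=L^2N$, let $q$ be a prime with $Nw<q\le2Nw$, and let $\omega$ generate $\F_q^*$. The code $\cB$ encodes a polynomial $G\in\F_q[X]$ of degree less than $Dw$ by the blocks
\[
\big(G(\omega^{(j-1)w+i})\big)_{0\le i<w},\qquad j=1,\dots,N .
\]
It is an $(N,D)$ MDS code. Its redundancy is $\rho=N-D=n-K$ blocks.

For a space $W$ of vectors, let $W^{(j)}$ be the subspace of those whose $j$th block is zero. We use the following theorem of Guruswami and Kopparty~\cite{GK}: every $\F_q$-subspace $W\subseteq\cB$ of dimension $u\le w$ satisfies
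\begin{equation}
\label{eq:gk}
\sum_{j=1}^N\dim W^{(j)}\le\frac{u(Dw-1)}{w-u+1}.
\end{equation}
For $u\le L$ we have $uD(u-1)\le w$, so the right-hand side is less than $uD+1$. The sum is an integer, and hence is at most $uD$.

\subsection{Triangular systems over the folded code}

\begin{lemma}
\label{lem:frs}
Let $P'$ be either the full parity-check matrix of $\cB$ or its submatrix $P$. If
\begin{equation}
\label{eq:radius}
(L+1)t<L(\rho-|E|),
\end{equation}
then $P'$ is $(E,t,L)$-decodable.
\end{lemma}

\begin{proof}
Condition (D1) holds because $t+|E|<\rho$ and $\cB$ is MDS.

\emph{Condition (D2).} Let $P'$ have $n'$ blocks and put $\kappa=n'-\rho$. Every $W\subseteq\ker P'$ of dimension at most $L$ satisfies
\begin{equation}
\label{eq:design}
\sum_{j=1}^{n'}\dim W^{(j)}\le\kappa\dim W .
\end{equation}
For the full matrix this was shown above. For $P$, each of the $s-1$ deleted blocks contributes $\dim W$ to the sum in~\eqref{eq:gk}, and subtracting these terms gives~\eqref{eq:design}.

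The same inequality holds for a space $W$ of dimension at most $L$ of solutions of a homogeneous triangular system over $P'$. To see this, let $W_i$ be the set of $i$th components of those elements of $W$ whose earlier components vanish. Then $W_i\subseteq\ker P'$ and $\dim W=\sum_i\dim W_i$. The same filtration applied to $W^{(j)}$ gives $\dim W^{(j)}\le\sum_i\dim W_i^{(j)}$. Now sum~\eqref{eq:design} over the spaces $W_i$.

We deduce the bound on the list size by the argument of Chen and Zhang~\cite{CZ}. Suppose that a triangular system has a set $S$ of $L+1$ admissible solutions. Let $I_j\subseteq S$ consist of those whose $j$th block is zero. For $J\subseteq S$ put
\[
\wt(J)=\sum_{j=1}^{n'}\max\{|I_j\cap J|-1,\,0\}.
\]
Counting only the blocks outside $E$ and using~\eqref{eq:radius}, we get
\[
\wt(S)\ge L(n'-|E|)-(L+1)t>L\kappa .
\]
Let $J$ be a minimal nonempty subset with $\wt(J)>(|J|-1)\kappa$. Then $|J|\ge2$. The differences of its elements span a space $W$ of homogeneous solutions, of some dimension $u$ with $1\le u\le L$.

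Choose affinely independent $v_0,\dots,v_u\in J$. Let $J_i$ consist of the elements of $J$ that lie in the affine hull of $v_0,\dots,v_i$ but not in that of $v_0,\dots,v_{i-1}$. The sets $J_0,\dots,J_u$ partition $J$ into nonempty proper subsets, and elements taken from different parts are affinely independent. So if $I_j$ meets $\pi_j$ parts, then $\dim W^{(j)}\ge\max\{\pi_j-1,0\}$. By the minimality of $J$,
\[
\sum_j\dim W^{(j)}\ge\wt(J)-\sum_{i=0}^u\wt(J_i)>(|J|-1)\kappa-(|J|-u-1)\kappa=u\kappa .
\]
This contradicts~\eqref{eq:design}.

\emph{Condition (D3).} It suffices to list decode $\cB$, supplying zeros in any deleted blocks. We use the algorithm of Guruswami and Wang~\cite{GW} and check its parameters in the presence of erasures. Let $y$ be the received word, and put
\[
N'=N-|E|,\qquad w'=w-L+1,\qquad a=(N'-t)w' .
\]
By~\eqref{eq:radius} we have $(L+1)(N'-t)-N'\ge LD+1$ and $N'-t\ge D+1$. The latter gives $a\ge Dw$.

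We find polynomials $A_0,\dots,A_L$, not all zero, with $\deg A_0<a$ and $\deg A_l\le a-Dw$ for $l\geq1$, such that
\[
A_0(\theta)+\sum_{l=1}^LA_l(\theta)\,y_{j,i+l-1}=0,\qquad\theta=\omega^{(j-1)w+i},
\]
for all $j\notin E$ and $0\le i<w'$. They exist, because the number of coefficients exceeds the number of conditions by
\[
a+L(a-Dw+1)-N'w'\ge w'(LD+1)-LDw=w-(L-1)(LD+1)>0 .
\]
The polynomials $A_1,\dots,A_L$ are not all zero, since otherwise $A_0$ would be a nonzero polynomial with $N'w'\ge a$ roots.

If $G$ disagrees with $y$ in at most $t$ blocks outside $E$, then $A_0(X)+\sum_lA_l(X)G(\omega^{l-1}X)$ has degree less than $a$ and at least $a$ roots. So it is zero, which is a system of linear equations in $G$.

Let $X^v$ be the lowest power that occurs in any of $A_1,\dots,A_L$, and let $b_l$ be its coefficient in $A_l$. If a nonzero solution of the homogeneous system has lowest term of degree $i$, then $\sum_lb_l(\omega^i)^{l-1}=0$. The powers $\omega^i$ with $i<Dw$ are distinct, so at most $L-1$ values of $i$ are possible. Hence the solutions form an affine space of dimension at most $L-1$, if there are any. We test its at most $q^{L-1}$ points, which takes polynomial time for fixed $L$.
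\end{proof}

\subsection{List decoding of data collection and repair}

\begin{theorem}
\label{thm:list}
Fix $L\ge1$, and let $K+s\le n$ and $D=K+s-1$. There is an explicit $(n,K)$ MDS code with $\alpha=L^2(n+s-1)s^{\lceil n/s\rceil}$ in which any node is rebuilt from $\alpha/s$ stored symbols of each of any $D$ helpers, and which has the following properties.
\begin{enumerate}
\item From any $k$ nodes, at most $t<\frac{L}{L+1}(k-K)$ of which are false, one computes a list of at most $L$ files that contains the stored file.
\item From the messages of any $d$ helpers, at most $t<\frac{L}{L+1}(d-D)$ of which are false, one computes a list of at most $L$ candidates that contains the content of the failed node.
\end{enumerate}
All operations take deterministic time polynomial in $n$ and $\alpha$.
\end{theorem}

\begin{proof}
Use Construction~I with the base code above and $f=h^2+1$. The MDS and repair properties follow from Lemma~\ref{lem:msr}.

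In data collection $|E|=n-k$, so $\rho-|E|=k-K$. By Lemma~\ref{lem:frs}, $P$ is $(E,t,L)$-decodable, and Theorem~\ref{thm:transfer}(b) gives property~1.

In repair, expand each of the $s^{m-1}$ relevant layers over a basis of $\F/\F_q$. This gives $fs^{m-1}$ words of $\cB$. They share an erased set of size $N-d$, and their errors lie in a common set of at most $t$ helpers. Their syndromes form a triangular system over the full parity-check matrix of $\cB$, with all $\phi_i=0$, and $\rho-|E|=d-D$. By Lemmas~\ref{lem:frs} and~\ref{lem:tri} we can list its at most $L$ admissible solutions. Lemma~\ref{lem:msr} turns each of them into one candidate.
\end{proof}

\begin{remark}
The radius in property~1 is within one error of the best possible for any code. By the generalized Singleton bound~\cite{ST}, a code of length $k$ over an alphabet of size $Q$ that is list decodable from $t$ errors with list size $L$ has at most $LQ^{k-\lfloor(L+1)t/L\rfloor}$ words. With $Q^K$ words and $Q>L$, this forces $t<\frac{L}{L+1}(k-K+1)$. As $L$ grows, the number of tolerated adversarial nodes approaches twice that of Theorem~\ref{thm:main}.
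\end{remark}

\section{Conclusion and Future Research}
\label{sec:conclusion}

At the MSR point, the resilience capacity under dynamic errors is attained exactly, and in deterministic polynomial time, for every rate $R$ and error fraction $\tau$ with $R+2\tau<1$. The decoder changes the modulus of the syndrome so that coupled layers can be decoded in sequence. It applies to any linear deformation of a decodable code, and it preserves list decodability for folded Reed--Solomon base codes.

The following questions remain open.
\begin{enumerate}
\item Does Theorem~\ref{thm:main} hold over a field of size polynomial in $n$, with decoding time nearly linear in the size of the file?
\item When $d-k$ is bounded, exact repair with linear codes needs exponentially many symbols per node. Can functional repair avoid this while still attaining~\eqref{eq:pawar} under dynamic errors?
\item Can the condition $f>h^2$ in Theorem~\ref{thm:transfer} be weakened to $f=O(h)$?
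\end{enumerate}

\begin{thebibliography}{99}

\bibitem{dimakis}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{RKSV}
A.~S. Rawat, O.~O. Koyluoglu, N.~Silberstein, and S.~Vishwanath, ``Optimal locally repairable and secure codes for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.

\bibitem{KPLK}
G.~M. Kamath, N.~Prakash, V.~Lalitha, and P.~V. Kumar, ``Codes with local regeneration and erasure correction,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{pawar}
S.~Pawar, S.~El~Rouayheb, and K.~Ramchandran, ``Securing dynamic distributed storage systems against eavesdropping and adversarial attacks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011.

\bibitem{SRV}
N.~Silberstein, A.~S. Rawat, and S.~Vishwanath, ``Error-correcting regenerating and locally repairable codes via rank-metric codes,'' arXiv:1312.3194.

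\bibitem{RSRK}
K.~V. Rashmi, N.~B. Shah, K.~Ramchandran, and P.~V. Kumar, ``Regenerating codes for errors and erasures in distributed storage,'' arXiv:1202.1050.

\bibitem{Han}
Y.~S. Han, H.-T. Pai, R.~Zheng, and P.~K. Varshney, ``Update-efficient regenerating codes with minimum per-node storage,'' arXiv:1301.2497.

\bibitem{YB}
M.~Ye and A.~Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' arXiv:1604.00454.

\bibitem{SAK}
B.~Sasidharan, G.~K. Agarwal, and P.~V. Kumar, ``A high-rate MSR code with polynomial sub-packetization level,'' arXiv:1501.06662.

\bibitem{RKV}
A.~S. Rawat, O.~O. Koyluoglu, and S.~Vishwanath, ``Progress on high-rate MSR codes: Enabling arbitrary number of helper nodes,'' arXiv:1601.06362.

\bibitem{LWHY}
G.~Li, N.~Wang, S.~Hu, and M.~Ye, ``MSR codes with linear field size and smallest sub-packetization for any number of helper nodes,'' arXiv:2303.10467.

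\bibitem{BLR}
Y.~F. Bilu, V.~F. Lev, and I.~Z. Ruzsa, ``Rectification principles in additive number theory,'' \emph{Discrete Comput. Geom.}, vol.~19, 1998.

\bibitem{Dixon}
J.~D. Dixon, ``Exact solution of linear equations using $p$-adic expansions,'' \emph{Numer. Math.}, vol.~40, 1982.

\bibitem{GW}
V.~Guruswami and C.~Wang, ``Linear-algebraic list decoding for variants of Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~6, 2013.

\bibitem{GK}
V.~Guruswami and S.~Kopparty, ``Explicit subspace designs,'' \emph{Combinatorica}, vol.~36, no.~2, 2016.

\bibitem{CZ}
Y.~Chen and Z.~Zhang, ``Explicit folded Reed--Solomon and multiplicity codes achieve relaxed generalized Singleton bounds,'' in \emph{Proc. STOC}, 2025.

\bibitem{AG}
O.~Alrabiah and V.~Guruswami, ``An exponential lower bound on the sub-packetization of MSR codes,'' in \emph{Proc. STOC}, 2019.

\bibitem{Shoup}
V.~Shoup, ``New algorithms for finding irreducible polynomials over finite fields,'' \emph{Math. Comp.}, vol.~54, 1990.

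\bibitem{TB}
I.~Tamo and A.~Barg, ``A family of optimal locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{GR}
V.~Guruswami and A.~Rudra, ``Explicit codes achieving list decoding capacity: Error-correction with optimal redundancy,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~1, 2008.

\bibitem{ST}
C.~Shangguan and I.~Tamo, ``Generalized Singleton bound and list-decoding Reed--Solomon codes beyond the Johnson radius,'' \emph{SIAM J. Comput.}, vol.~52, no.~3, 2023.

\end{thebibliography}

\end{document}
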